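\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\ad}{\operatorname{ad}}

\title[Homogeneous manifolds with nullity: a short proof]{A short proof of the structure theorems for homogeneous Riemannian manifolds with nullity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the two structure theorems of Di Scala, Olmos and Vittone on homogeneous Riemannian manifolds whose curvature tensor has non-trivial nullity. In a parallel frame along a nullity geodesic, every Killing field is an affine function of the parameter. Comparing this with two bounds that hold uniformly on a homogeneous space, we obtain transvections in all directions of the nullity and of its first osculating distribution. The same affine growth makes the exponential map of a leaf proper, so the leaves are closed. The other assertions follow by linear algebra.
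\end{abstract}

\maketitle

\section{Introduction}

For a Riemannian manifold $M$ with curvature tensor $R$, the \emph{nullity subspace} at $p$, a notion due to Chern and Kuiper \cite{CK}, is
$$\nu_p=\{v\in T_pM: R_{v,\,\cdot}=0\}=\{v\in T_pM: R_{\cdot,\,\cdot}\,v=0\}.$$
When $M$ is homogeneous these subspaces form an autoparallel distribution $\nu$ with flat leaves. A Euclidean de Rham factor is an obvious source of nullity. Di Scala, Olmos and Vittone \cite{DOV} discovered that it is not the only one, and proved two structure theorems for the remaining case. Our purpose is to give a simpler proof of both.

Let $M=G/H$, where $G$ is a transitive Lie subgroup of the isometry group $I(M)$, not necessarily closed or connected, and $H$ is its isotropy group at $p$. We write $\K(M)$ for the Lie algebra of Killing fields and $\g=\K^G(M)$ for the subalgebra induced by $G$. A Killing field $Y$ is a \emph{transvection} at $q$ if $(\nabla Y)_q=0$.

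The \emph{osculating distribution} $\D^{(1)}$ of a $G$-invariant distribution $\D$ is spanned by the sections of $\D$ and their covariant derivatives in all directions. We put $\nu^{(2)}=(\nu^{(1)})^{(1)}$. The \emph{adapted} and the \emph{bounded} distributions are
$$\hat\nu_q=\operatorname{span}\{\nabla_vX: v\in\nu_q,\ X\in\g\},\qquad
\U_q=\{X_q: X\in\g,\ \nabla_{\nu_q}X\subset\nu_q\}.$$

\begin{thmA}[\cite{DOV}]
Let $M^n=G/H$ be a simply connected homogeneous Riemannian manifold with no Euclidean de Rham factor. Suppose that $\nu\neq0$, and denote its codimension by $k$.

{\rm(1)} The distribution $\nu^{(1)}=\nu+\hat\nu$ is autoparallel and flat, $\U$ is integrable, and
$$\{0\}\subsetneq\nu\subsetneq\nu^{(1)}\subsetneq\nu^{(2)}\subset\U\subsetneq TM.$$
Hence $k\geq3$. The leaves of $\nu$ and of $\nu^{(1)}$ are isometric to Euclidean spaces.

{\rm(2)} Every $y\in\hat\nu_p$ is the value at $p$ of a transvection $Y\in\g$ at $p$. One has $R_{\cdot,y}y=0$ and $[Y,[Y,\K(M)]]=0$, and $Y$ is not central in $\g$ unless $y=0$. Some such $y$ lies outside $\nu_p$.

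{\rm(3)} $H$ acts faithfully on $\nu_p^\perp$, and $\dim H\leq\frac12(k-2)(k-3)$. If $G$ is connected, equality implies $H\simeq\mathrm{SO}(k-2)$, and $k=3$ implies $H=\{e\}$.

{\rm(4)} If $k=3$, then $G$ is solvable. For every $n\geq4$ there is an irreducible example with $k=3$ in which $G$ is not unimodular and $M$ has no quotient of finite volume.
\end{thmA}

\begin{thmB}[\cite{DOV}]
Let $M=G/H$ be as in Theorem A.

{\rm(1)} Each leaf $N(q)$ of $\nu$ is a closed embedded submanifold of $M$, and its stabilizer $E^q$ is closed in $G$.

{\rm(2)} The projection $M\to G/E^p$ onto the space of leaves is a Euclidean affine bundle with fiber $N(p)\simeq\R^{n-k}$.

{\rm(3)} The distribution $\nu^\perp$ is completely non-integrable. It is a metric affine Ehresmann connection on this bundle, with transitive holonomy group.
\end{thmB}

In \cite{DOV} the transvections are found by analyzing transitive groups of Euclidean motions, choosing homogeneous geodesics in the leaves, and taking limits along sequences of times at which a one-parameter group of rotations approaches the identity. Further steps use the leaves of symmetry, a splitting criterion, the Levi decomposition, and the geometry of the closure of a leaf.

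The sequel \cite{DOV2} builds on Theorem A and on the same limit arguments. It shows that $R$ is parallel along $\nu$, that there are transvections in the directions of $\nu$ itself, and that a connected $G$ is $\R^{n-1}\rtimes\R$ when $k=3$. Gorodski and Guimar\~aes \cite[Theorem 1.6]{GG} simplified the proof that $\nu^\perp$ is completely non-integrable. (Statement numbers for these three papers refer to their arXiv versions.)

We reverse the order of \cite{DOV} and \cite{DOV2}: all the transvections are constructed first, and both theorems are deduced from them. The three results of \cite{DOV2} just quoted are reproved on the way. The idea of playing the linear growth of Killing fields against homogeneity is due to \cite{DOV}. The simplification comes from three points.
\begin{itemize}
\item Two uniform estimates, valid along every nullity geodesic, replace the homogeneous geodesics and the limit arguments (Lemmas \ref{first} and \ref{second}).
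\item The sum of the squared lengths of a basis of Killing fields tends to infinity along a leaf. This shows at once that the leaf is closed and simply connected (Proposition \ref{closed}).
\item The faithfulness of $H$ on $\nu_p^\perp$ follows from the complete non-integrability of $\nu^\perp$, with no splitting criterion (Proposition \ref{isotropy}).
\end{itemize}
No result of \cite{DOV,DOV2,GG} is assumed. The pieces are put together in Section \ref{proofs}.

\section{Preliminaries}

Until the end of Section \ref{proofs}, $M=G/H$ satisfies the hypotheses of Theorem A. The point $p\in M$ is arbitrary.

\subsection{Killing fields}
Our convention is $R_{u,w}=[\nabla_u,\nabla_w]-\nabla_{[u,w]}$. A Killing field $X$ is determined by its \emph{initial conditions} $(X)^q=(X_q,(\nabla X)_q)$ at any one point $q$. For Killing fields named $X$ and $Z$ we always write
$$(X)^p=(x,A),\qquad (Z)^p=(z,B),$$
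so that $Aw=\nabla_wX$. By transitivity, every vector of $T_pM$ is the value of some $X\in\g$. We use the classical identities (cf.\ \cite{K})
\begin{align}
\nabla_u(\nabla X)&=R_{u,X},\label{affine}\\
([X,Z])^p&=(Bx-Az,\ R_{x,z}-[A,B]).\label{bracket}
\end{align}
The second is obtained by differentiating $[X,Z]=\nabla_XZ-\nabla_ZX$ and using \eqref{affine} and the first Bianchi identity.

\subsection{Invariant distributions}
A distribution $\D$ is \emph{parallel in the direction} $x\in T_pM$ if $\nabla_x\xi\in\D_p$ for all sections $\xi$ of $\D$. If the flow of the Killing field $X$ preserves $\D$, then $[X,\xi]$ is a section of $\D$, and therefore
\begin{equation}\label{mod}
\nabla_x\xi\equiv A\xi_p\pmod{\D_p}.
\end{equation}
Thus $\D$ is parallel in the direction $x$ if and only if $A\D_p\subset\D_p$. Also, if $\D$ is $G$-invariant,
\begin{equation}\label{osc}
\D^{(1)}_p=\D_p+\operatorname{span}\{Aw: w\in\D_p,\ X\in\g\}.
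\end{equation}
For $\D=\nu$ we obtain $\nu^{(1)}=\nu+\hat\nu$ and, for every $X\in\K(M)$,
\begin{equation}\label{U}
x\in\U_p\iff \nu\text{ is parallel in the direction }x\iff A\nu_p\subset\nu_p.
\end{equation}
In particular $\nu$, $\nu^{(1)}$, $\nu^{(2)}$ and $\U$ are all $I(M)$-invariant.

By the de Rham decomposition theorem, the absence of a Euclidean factor gives:
\begin{equation}\label{deRham}
\text{a parallel distribution $\D$ with $R_{\D,\D}=0$ is zero.}
\end{equation}

\begin{lema}\label{kernel}
If $w\in T_pM$ and $\nabla_wX=0$ for all $X\in\g$, then $w=0$.
\end{lema}

\begin{proof}
The vectors with this property form a $G$-invariant distribution. It is parallel by \eqref{mod}. It lies in $\nu$, because $R_{x,z}w=\nabla_w[X,Z]+[A,B]w=0$ for $X,Z\in\g$. Now apply \eqref{deRham}.
\end{proof}

We recall that $\nu$ is autoparallel, by the second Bianchi identity \cite{M}. A geodesic tangent at one point to an autoparallel distribution stays in a leaf. Since $M$ is complete, so are the leaves of such a distribution.

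\section{Transvections along the nullity}

Fix $v\in\nu_p$ and let $\gamma(t)=\exp_p(tv)$. In this section we identify each $T_{\gamma(t)}M$ with $T_pM$ by parallel transport along $\gamma$. Since $\gamma'$ lies in $\nu$, equation \eqref{affine} says that $\nabla X$ is constant along $\gamma$ for every Killing field $X$. Hence, as in \cite[Lemma 2.8]{DOV},
\begin{equation}\label{growth}
(X)^{\gamma(t)}=(x+tAv,\ A).
\end{equation}

\subsection{Two uniform estimates}

\begin{lema}\label{first}
For each $X\in\g$ there is $X'\in\g$ with $(X')^p=(Av,0)$.
\end{lema}

\begin{proof}
Let $\mathfrak s_q\subset T_qM$ be the space of values at $q$ of those elements of $\g$ that are transvections at $q$. The linear map $\g\to T_qM/\mathfrak s_q$, $X\mapsto X_q+\mathfrak s_q$, vanishes on the kernel of $X\mapsto(\nabla X)_q$. So there is a constant $c$ with
$$\operatorname{dist}(X_q,\mathfrak s_q)\leq c\,\|(\nabla X)_q\|\qquad\text{for all }X\in\g.$$
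Since $G$ is transitive and preserves $\g$, the same $c$ works at every $q$.

By \eqref{growth}, a Killing field is a transvection at $\gamma(t)$ exactly when it is one at $p$, and it is then constant along $\gamma$. So $\mathfrak s_{\gamma(t)}=\mathfrak s_p$, and the estimate at $\gamma(t)$ reads
$$\operatorname{dist}(x+tAv,\mathfrak s_p)\leq c\,\|A\|\qquad\text{for all }t\in\R.$$
This forces $Av\in\mathfrak s_p$.
\end{proof}

Define linear maps $\sigma_t:\g\to\g$ by $\sigma_tX=X-tX'$. By \eqref{growth},
\begin{equation}\label{sigma}
(\sigma_tX)^p=(x-tAv,\ A),\qquad(\sigma_tX)^{\gamma(t)}=(x,A).
\end{equation}

\begin{lema}\label{second}
The tensor $R$ is constant along $\gamma$, and for all $X,Z\in\g$
\begin{equation}\label{key}
R_{Av,z}+R_{x,Bv}=0.
\end{equation}
\end{lema}

\begin{proof}
For any two Killing fields, $R_{X,Z}=\nabla[X,Z]+[\nabla X,\nabla Z]$ is constant along $\gamma$, by \eqref{bracket} and \eqref{growth}. Fix $t$ and apply this to $\sigma_tX$ and $\sigma_tZ$, comparing the points $\gamma(t)$ and $p$. By \eqref{sigma},
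$$R^{\gamma(t)}_{x,z}=R^{\,p}_{x-tAv,\;z-tBv}.$$
The right side is a polynomial in $t$. The left side is bounded, because $\|R\|$ is constant on $M$. So both sides are independent of $t$, and \eqref{key} expresses the vanishing of the linear term.
\end{proof}

\subsection{Existence of transvections}
The next statement is \cite[Theorem 1.1(1)]{DOV2}. The device of integrating automorphisms of $\g$ to isometries is taken from Section 4 of that paper.

\begin{prop}\label{transvection}
There is $V\in\K(M)$ with $(V)^p=(v,0)$.
\end{prop}

\begin{proof}
By \eqref{sigma}, $\sigma_t$ is bijective and maps the isotropy algebra at $p$ onto the isotropy algebra at $\gamma(t)$. By \eqref{bracket} and Lemma \ref{second}, the fields $[\sigma_tX,\sigma_tZ]$ and $\sigma_t[X,Z]$ have the same initial conditions at $\gamma(t)$, namely $([X,Z])^p$. So $\sigma_t$ is an automorphism of $\g$. It integrates to an automorphism $\Sigma_t$ of the universal cover $\tilde G$ of the identity component $G^o$.

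The isotropy groups of $\tilde G$ are connected, since $M$ is simply connected. Hence $\Sigma_t(\tilde G_p)=\tilde G_{\gamma(t)}$, and
$$\phi_t(gp)=\Sigma_t(g)\,\gamma(t),\qquad g\in\tilde G,$$
defines a smooth family of diffeomorphisms of $M$ with $\phi_0=\mathrm{id}$. We have $d_p\phi_t(X_p)=(\sigma_tX)_{\gamma(t)}$, so by \eqref{sigma} $d_p\phi_t$ is parallel transport along $\gamma$. Since $\phi_t\circ g=\Sigma_t(g)\circ\phi_t$, each $\phi_t$ is an isometry. Thus $V=\frac{d}{dt}\big|_0\phi_t$ is a Killing field, with $V_p=v$ and $\nabla_wV=\frac{D}{dt}\big|_0d_p\phi_t(w)=0$ for all $w\in T_pM$.
\end{proof}

Transvections at $p$ form a vector space, and $\nu^{(1)}=\nu+\hat\nu$. So Lemma \ref{first}, Proposition \ref{transvection} and \eqref{mod} give the following.

\begin{cor}\label{all}
For each $y\in\nu^{(1)}_p$ there is $T_y\in\K(M)$ with $(T_y)^p=(y,0)$, and $T_y\in\g$ if $y\in\hat\nu_p$. Every $I(M)$-invariant distribution is parallel in all directions of $\nu^{(1)}$.
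\end{cor}

\section{The osculating and the bounded distributions}

\begin{prop}\label{order2}
Let $y\in\nu^{(1)}_p$. Then
\begin{itemize}
\item[(i)] $R_{y,u}=0$ for all $u\in\U_p$;
\item[(ii)] $y\in\U_p$, and $\nabla_yZ\in\U_p$ for all $Z\in\K(M)$;
\item[(iii)] $R_{\cdot,y}y=0$ and $[T_y,[T_y,\K(M)]]=0$;
\item[(iv)] $[T_y,\g]\neq0$ if $y\neq0$.
\end{itemize}
\end{prop}

\begin{proof}
Part (i) is linear in $y$ and trivial on $\nu_p$, so let $y=Av$ with $X\in\g$ and $v\in\nu_p$. Choose $Z\in\g$ with $z=u$. Then $Bv\in\nu_p$ by \eqref{U}, and \eqref{key} gives $R_{Av,u}=-R_{x,Bv}=0$.

Now let $y\in\nu^{(1)}_p$ and $Z\in\K(M)$ be arbitrary. By \eqref{bracket},
\begin{equation}\label{ad}
([T_y,Z])^p=(By,\ R_{y,z}),\qquad([T_y,[T_y,Z]])^p=(R_{y,z}y,\ R_{y,By}).
\end{equation}
The covariant derivatives of $T_y$ and $[T_y,Z]$ vanish on $\nu_p$. By \eqref{U}, their values $y$ and $By$ lie in $\U_p$. This is (ii).

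By (i) and (ii), $R_{y,By}=0$. So $[T_y,[T_y,Z]]$ is a transvection at $p$ with value $-Jz$, where $J=R_{\cdot,y}y$. Then $Jz\in\U_p$ by \eqref{U}, and $J^2z=R_{Jz,y}y=0$ by (i). Since $z$ is arbitrary and $J$ is symmetric, $J=0$. This proves (iii).

Part (iv) follows from \eqref{ad} and Lemma \ref{kernel}.
\end{proof}

\begin{prop}\label{chain}
The distribution $\nu^{(1)}$ is autoparallel and flat, $\U$ is integrable, and $\nu\subsetneq\nu^{(1)}\subsetneq\nu^{(2)}\subset\U\subsetneq TM$.
\end{prop}

\begin{proof}
Corollary \ref{all} shows that $\nu^{(1)}$ is autoparallel. Proposition \ref{order2}(ii) and \eqref{osc} give $\nu^{(2)}\subset\U$. Hence $R_{\nu^{(1)},\nu^{(1)}}=0$ by Proposition \ref{order2}(i), and $\nu^{(1)}$ is flat.

If $\nu=\nu^{(1)}$ or $\U=TM$, then $\nu$ is parallel. If $\nu^{(1)}=\nu^{(2)}$, then $\nu^{(1)}$ is parallel. Both contradict \eqref{deRham}.

Finally, let $a,b$ be sections of $\U$ and $\xi$ a section of $\nu$. Since $R_{a,b}\xi=0$, the field $\nabla_{[a,b]}\xi=\nabla_a\nabla_b\xi-\nabla_b\nabla_a\xi$ lies in $\nu$. So $[a,b]$ lies in $\U$, by \eqref{U}.
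\end{proof}

\section{The leaves are closed and $\nu^\perp$ generates $TM$}

\begin{prop}\label{closed}
The leaves of $\nu$ and of $\nu^{(1)}$ are closed embedded submanifolds of $M$, isometric to Euclidean spaces.
\end{prop}

\begin{proof}
Let $\D$ be either distribution and $L$ its leaf through $p$. Since $L$ is complete, totally geodesic and flat, $\exp_p:\D_p\to L$ is a Riemannian covering.

For $w\in\D_p$, the Jacobi operator vanishes along the geodesic $\exp_p(tw)$, by Proposition \ref{order2}(iii). A Killing field $X$ restricts to a Jacobi field, so $\|X_{\exp_pw}\|=\|x+Aw\|$. Take a basis $X_1,\dots,X_m$ of $\g$, with $(X_i)^p=(x_i,A_i)$. The continuous function $f=\sum\|X_i\|^2$ on $M$ satisfies
$$f(\exp_pw)=\sum_i\|x_i+A_iw\|^2.$$
The linear map $w\mapsto(A_1w,\dots,A_mw)$ is injective by Lemma \ref{kernel}. So the right side tends to infinity with $\|w\|$, and $\exp_p:\D_p\to M$ is proper.

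In particular the deck group of $\D_p\to L$ is finite. It fixes the barycenter of any of its orbits and acts freely, so it is trivial. Thus $\exp_p|_{\D_p}$ is a proper injective immersion, that is, a closed embedding.
\end{proof}

The next argument uses the symmetry of $\nabla\xi$ for fields $\xi$ perpendicular to the brackets of $\nu^\perp$, as in \cite[Section 2]{GG}. Corollary \ref{all} makes this symmetric operator nilpotent.

\begin{prop}\label{generate}
The sections of $\nu^\perp$ and their iterated brackets span $TM$.
\end{prop}

\begin{proof}
They span an $I(M)$-invariant, hence smooth, distribution $\mathcal H$, which is integrable. Put $\mathcal Y=\mathcal H^\perp\subset\nu$. For a local section $\xi$ of $\mathcal Y$, let $Su$ be the $\mathcal H$-component of $\nabla_u\xi$, for $u\in T_pM$.

By Corollary \ref{all}, $S$ vanishes on $\nu^{(1)}_p$. Its image lies in $\nu^{(1)}_p$, because $\nabla_u\xi\in\nu^{(1)}_p$ and $\mathcal Y\subset\nu^{(1)}$. So $S^2=0$. Now $S$ is symmetric on $\mathcal H_p$, since $\mathcal H$ is integrable, and it vanishes on $\mathcal Y_p$. Hence $S=0$. Thus $\mathcal Y$ is parallel, and $\mathcal Y=0$ by \eqref{deRham}.
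\end{proof}

\begin{cor}\label{bundle}
The stabilizer $E^p$ of $N(p)$ is closed in $G$, and $M\to G/E^p$ is a Euclidean affine bundle with fiber $N(p)$. The distribution $\nu^\perp$ is a metric affine Ehresmann connection on it, with transitive holonomy group.
\end{cor}

\begin{proof}
The group $E^p=\{g\in G:gp\in N(p)\}$ is closed by Proposition \ref{closed}. It contains $H$ and acts transitively, by isometries, on the Euclidean space $N(p)$. So $M=G\times_{E^p}N(p)$ is a Euclidean affine bundle over $G/E^p$.

The claim about the connection is a standard consequence of the fibers being totally geodesic. Take a local trivialization that is isometric on each fiber. Write the horizontal lift of a coordinate field $\partial_i$ of the base as $h_i=\partial_i+K_i$, with $K_i$ vertical. For vertical $\xi$ we have $\langle\nabla_\xi h_i,\xi\rangle=-\langle h_i,\nabla_\xi\xi\rangle=0$. So the local flow of $h_i$, like that of $\partial_i$, maps fibers to fibers isometrically, and $K_i$ is a Killing field on each fiber. The equation for a horizontal lift is therefore an inhomogeneous linear differential equation with skew-symmetric linear part. Its solutions exist over the whole base curve and define isometries between fibers.

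Chow's theorem \cite{C} states that, if a distribution on a connected manifold generates the tangent bundle under brackets, then any two points are joined by a piecewise smooth curve tangent to it. By Proposition \ref{generate} this applies to $\nu^\perp$. For two points of the same fiber, the curve projects to a loop. So the holonomy group is transitive.
\end{proof}

\section{The isotropy and the case of co-nullity $3$}

\begin{prop}\label{isotropy}
The group $H$ acts faithfully on $\nu_p^\perp$, and $\dim H\leq\frac12(k-2)(k-3)$. If $G$ is connected and equality holds, then $H\simeq\mathrm{SO}(k-2)$. If $k=3$, then $H$ is finite and abelian, and it is trivial when $G$ is connected.
\end{prop}

\begin{proof}
Suppose that $h\in H$ acts trivially on $\nu_p^\perp$. The component $F$ through $p$ of the fixed set of $h$ is a submanifold with $T_qF=\ker(d_qh-\mathrm{id})$. Since $d_qh$ preserves $\nu_q$ and $\nu_q^\perp$,
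$$T_qF=(T_qF\cap\nu_q)\oplus(T_qF\cap\nu_q^\perp),\qquad q\in F.$$
The dimensions of the two summands are upper semicontinuous and have constant sum, so they are constant. Hence $\nu^\perp$ is tangent to $F$ at every point of $F$, and so are the iterated brackets of its sections. By Proposition \ref{generate}, $T_pF=T_pM$. Thus $h=\mathrm{id}$.

The dimension count is that of \cite[Section 5]{DOV}. The flag $\nu\subsetneq\nu^{(1)}\subsetneq\U\subsetneq TM$ splits $\nu_p^\perp$ into three non-zero, mutually orthogonal, $H$-invariant subspaces. Call their dimensions $a_i+1$, so that $a_i\geq0$ and $a_1+a_2+a_3=k-3$. Then $H$ embeds in $\prod_i\mathrm O(a_i+1)$, a group of dimension
$$\sum_i\binom{a_i+1}{2}=\binom{k-2}{2}-(a_1a_2+a_1a_3+a_2a_3).$$
This gives the bound, and $H\subset\mathrm O(1)^3$ if $k=3$. If $G$ is connected, so is $H$, because $M$ is simply connected. Equality then forces two of the $a_i$ to vanish, and $H\simeq\mathrm{SO}(k-2)$.
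\end{proof}

\begin{prop}\label{three}
If $k=3$, then $\g=\K(M)$ has an abelian ideal of codimension one, and $G$ is solvable.
\end{prop}

\begin{proof}
Proposition \ref{isotropy}, applied to $G$ and to $I(M)$, shows that $\g=\K(M)$ has dimension $n$. By Proposition \ref{chain}, $\nu^{(1)}$ has codimension $2$. So $\mathfrak a=\{T_y:y\in\nu^{(1)}_p\}$ has codimension $2$ in $\g$. It is abelian, by \eqref{bracket} and $R_{\nu^{(1)},\nu^{(1)}}=0$. Polarizing $\ad_Y^2=0$ on $\mathfrak a$ then gives $[\mathfrak a,[\mathfrak a,\g]]=0$.

Since $\nu^{(2)}\neq\nu^{(1)}$, equations \eqref{osc} and \eqref{ad} provide a bracket $W=[T_y,Z]$ that is not in $\mathfrak a$. Thus $\mathfrak b=\mathfrak a+\R W$ is an abelian subalgebra of codimension one.

We have $\operatorname{tr}\ad_U=0$ for all $U\in\mathfrak b$, because the elements of $\mathfrak a$ are ad-nilpotent and $W$ is a bracket. As $\ad_U$ vanishes on $\mathfrak b$, it acts on the line $\g/\mathfrak b$ by its trace, which is zero. So $\mathfrak b$ is an ideal, and $G^o$ is solvable. Finally $G=G^oH$ with $H$ abelian, so $G$ is solvable.
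\end{proof}

\section{The proofs of Theorems A and B}\label{proofs}

\noindent\emph{Proof of Theorem A.} Part (1) consists of \eqref{osc} and Propositions \ref{chain} and \ref{closed}. Part (2) is Corollary \ref{all} together with Proposition \ref{order2}(iii),(iv). Here $\hat\nu\not\subset\nu$ because $\nu\neq\nu^{(1)}$. Part (3) is Proposition \ref{isotropy}. Part (4) is Proposition \ref{three} together with Proposition \ref{examples} below.\qed

\medskip
\noindent\emph{Proof of Theorem B.} Combine Propositions \ref{closed} and \ref{generate} with Corollary \ref{bundle}.\qed

\section{Examples of co-nullity $3$ in every dimension}

The following groups are a variant of those in \cite[Section 9]{DOV}; see also \cite[Section 4]{GG}. We choose a tridiagonal matrix, which makes irreducibility immediate.

Let $d=n-1\geq3$ and let $e_1,\dots,e_d$ be the standard basis of $\R^d$. Define a skew-symmetric map by $Ke_i=e_{i+1}-e_{i-1}$, where $e_0=e_{d+1}=0$. The vectors $e_1,Ke_1,\dots,K^{d-1}e_1$ span $\R^d$. Let $G=\R^d\rtimes\R$ be the simply connected group with Lie algebra $\R^d\oplus\R\eta$ and brackets
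$$[x,z]=0,\qquad[\eta,x]=x_1e_1+Kx\qquad(x,z\in\R^d).$$
Let $M$ be $G$ with the left-invariant metric for which $e_1,\dots,e_d,\eta$ are orthonormal.

\begin{prop}\label{examples}
The manifold $M$ is irreducible and its nullity has codimension $3$. The group $G$ is not unimodular, and $M$ has no quotient of finite volume.
\end{prop}

\begin{proof}
We work with left-invariant fields. Put $K\eta=0$ and $(a\wedge b)w=\langle b,w\rangle a-\langle a,w\rangle b$. The operators
$$\nabla_\eta=K,\qquad\nabla_x=x_1\,\eta\wedge e_1\qquad(x\in\R^d)$$
are skew-symmetric and define a torsion-free connection, which is therefore the Levi-Civita connection. Using $Ke_1=e_2$ and $(Kx)_1=-x_2$ we get
$$R_{x,z}=0,\qquad R_{\eta,x}=\eta\wedge\big(x_1e_2+(x_2-x_1)e_1\big)\qquad(x,z\in\R^d).$$
Hence $\nu=\operatorname{span}\{e_3,\dots,e_d\}$, which has codimension $3$.

The distribution tangent to the Euclidean de Rham factor is left-invariant, parallel and contained in $\nu$. So it is a $K$-invariant subspace of $\R^d$ perpendicular to $e_1$. It is then perpendicular to every $K^je_1$, hence zero. Each non-flat de Rham factor contributes at least $2$ to the codimension of $\nu$, so there is only one factor.

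Since $\operatorname{tr}\ad_\eta=1$, the group $G$ is not unimodular. By Proposition \ref{isotropy}, the isotropy of $I(M)$ is finite, so $G$ has finite index in $I(M)$. A quotient $\Gamma\backslash M$ of finite volume would then give a lattice $\Gamma\cap G$ in $G$. This is impossible, because a Lie group with a lattice is unimodular \cite[Lemma 6.2 and the remark on it]{Mi}.
\end{proof}

\begin{nota}
The automorphism $(x,s)\mapsto(-x,s)$ of $G$ is a non-trivial isometry fixing the identity. So the conclusion $H=\{e\}$ in Theorem A(3) does require a connected group, as is also assumed in \cite[Section 5]{DOV}.
\end{nota}

\end{document}
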